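\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Mech}{\mathcal{M}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Removing Obvious Manipulations from Fair Allocations:\\ Monotone Valuations and Tight Nash Welfare Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $n$ strategic agents without payments. For additive goods, Psomas and Verma showed how to turn an algorithm that returns clean, non-wasteful allocations that are envy-free up to one item (EF1) into a mechanism that is EF1, not obviously manipulable (NOM), and has the same Pareto efficiency guarantee. We give such a reduction for \emph{all monotone valuations}. It accepts any EF1 algorithm, returns complete allocations, and also works when zero values cannot be reported. For subadditive valuations it additionally preserves every Nash social welfare approximation up to $n^{-1/n}$. In particular, for additive valuations there is an EF1, Pareto efficient and NOM mechanism whose Nash welfare tends to the optimum as $n$ grows, although exact maximization is obviously manipulable.

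We prove that $n^{-1/n}$ is exactly optimal, for every $n$, among reductions that preserve fractional Pareto efficiency. We also prove that the resulting ratio $1-(1+o(1))\frac{\ln n}{n}$ is optimal among all NOM mechanisms, fair or not. Finally, we give a reduction for additive chores, and show that none exists for submodular chores, for additive mixed manna, or for envy-freeness up to any good.
\end{abstract}

\section{Introduction}

A set of indivisible items is to be divided among agents who report their own preferences, and money is not available. Truthfulness is too much to ask for here: no deterministic truthful mechanism allocates all goods and guarantees envy-freeness up to one item (EF1), even for two additive agents~\cite{ABCM}. Troyan and Morrill~\cite{TM} proposed a weaker requirement. A mechanism is \emph{not obviously manipulable} (NOM) if no misreport improves an agent's worst case or her best case, where the cases range over the reports of the others.

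Psomas and Verma~\cite{PV} showed that this requirement is compatible with fairness and efficiency. Their main theorem is a black-box reduction for additive goods. It takes an algorithm whose allocations are EF1, clean (nobody holds a good that is worthless to her) and non-wasteful (nobody values an unallocated good). It produces a NOM mechanism that returns partial EF1 allocations with the same approximate, or approximate fractional, Pareto efficiency. The proof uses additivity, and it needs the other agents to be able to report zeros. The theorem gives no guarantee on the Nash social welfare, and the same paper shows that maximizing this objective is obviously manipulable.

This leaves two questions. For which preferences can obvious manipulations be removed in a black-box way? And how much Nash welfare does removing them cost?

\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is a reduction for arbitrary monotone valuations given by value oracles. The black box only has to return an EF1 allocation, which may be partial. The resulting mechanism is NOM and returns a complete EF1 allocation. On every input it inherits the Pareto and utilitarian guarantees of the black box. The theorem holds on each of the usual valuation classes, and also on the strictly increasing members of each class. If valuations are subadditive, the mechanism inherits the Nash welfare of the black box as well, up to $n^{-1/n}$ times the optimum. Since $n^{-1/n}\ge 3^{-1/3}>e^{-1/e}>1/2$, the usual constant-factor guarantees pass through unchanged.

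The mechanism first tries giving each good to its highest bidder. It keeps that allocation if it is EF1 and passes a short test that certifies its efficiency, and otherwise it calls the black box. We show that the first step alone produces enough outcomes to make every misreport unattractive in the worst case, and to give a truthful agent the best possible best case.

We then show that the Nash welfare bound cannot be improved. No reduction that preserves fractional Pareto efficiency can replace $n^{-1/n}$ by a larger number, for any $n\ge2$ (Theorem~\ref{thm:exact}). Moreover, every NOM mechanism, even one that is randomized and unfair, loses a factor $\Omega(n/\log n)$ in the product of utilities, where ours loses at most $n$ (Theorem~\ref{thm:lower}). The best Nash welfare ratio of a NOM mechanism is therefore $1-(1+o(1))\frac{\ln n}{n}$, and it is attained together with EF1 and Pareto efficiency. We do not close the logarithmic gap in the product, which affects only the lower-order term of this ratio.

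Finally, we give a reduction for additive chores (Theorem~\ref{thm:chores}) and rule out three further extensions (Theorem~\ref{thm:limits}). Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Setting & Fairness & Efficiency-preserving reduction to NOM\\
\hline\hline
Additive goods & EF1 & Yes \cite{PV}\\ \hline
Monotone goods & EF1 & Yes [Theorem~\ref{thm:main}]\\ \hline
Subadditive goods, Nash welfare & EF1 & Up to $n^{-1/n}$, tight [Theorems~\ref{thm:main}--\ref{thm:lower}]\\ \hline
Additive chores & EF1 & Yes [Theorem~\ref{thm:chores}]\\ \hline
Submodular chores & EF1 & No [Theorem~\ref{thm:limits}]\\ \hline
Additive mixed manna & EF1 & No [Theorem~\ref{thm:limits}]\\ \hline
Additive goods & EFX & No [Theorem~\ref{thm:limits}]\\ \hline
\end{tabular}
\caption{Reductions that preserve efficiency input by input. The last two rows concern fractional Pareto efficiency.}\label{tab}
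\end{table}

\subsection{Related work}

The closest work is~\cite{PV}, and we know of no later strengthening of its reduction. We follow its two-step plan: make suitable EF1 allocations occur as outputs, and compare the worst EF1 allocations of two reports. Lemma~\ref{lem:exchange} is a version of its exchange argument for the second step. The mechanism, the efficiency certificates and the lower bounds are new. Babaioff and Feige~\cite{BF} study \emph{self-maximizing shares}, which are guarantees that an agent cannot improve in the worst case by misreporting. In their language, Lemma~\ref{lem:exchange} says that the guarantee given by EF1 is self-maximizing. Ortega and Segal-Halevi~\cite{OS} study NOM in cake cutting. Other relaxations of truthfulness for EF1 allocations appear in~\cite{TY,HST}.

Without incentives, EF1~\cite{Budish} can be achieved for all monotone valuations~\cite{LMMS}. For additive goods, maximizing Nash welfare gives EF1 and Pareto efficiency~\cite{CKMPSW}. EF1 is also compatible with fractional Pareto efficiency~\cite{BKV}, in pseudo-polynomial time~\cite{MG}, and there is a polynomial-time approximation of Nash welfare with ratio arbitrarily close to $e^{-1/e}$~\cite{BKV}. For subadditive valuations, Barman and Suzuki~\cite{BS} show that EF1 is compatible with half of the optimal Nash welfare. Mahara~\cite{Mahara} proves that EF1 and fractional Pareto efficiency are compatible for additive chores. Mackenzie and Suzuki~\cite{MS} show that EF1 is incompatible with Pareto efficiency for submodular goods, and with fractional Pareto efficiency for mixed manna. For this reason we state our guarantees input by input. Some of our examples use the rigidity of fractionally efficient EF1 allocations, as do those in~\cite{FSV,MS}.

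\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $M$ of $m\ge1$ items. Until Section~\ref{sec:beyond} all items are goods. We write $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$.

\paragraph{Allocations}
An allocation $A=(A_1,\dots,A_n)$ consists of disjoint bundles. It is \emph{complete} if they cover $M$.

\paragraph{Preferences}
A valuation is a monotone function $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. We write $v(g)$ for $v(\{g\})$. It is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$, and \emph{strictly increasing} if $v(S)<v(T)$ whenever $S\subsetneq T$. True and reported valuations come from a common domain $\V$. We call $\V$ \emph{admissible} if it has one of two types:
\begin{itemize}[nosep]
\item[(Z)] $\V$ contains every additive valuation;
\item[(P)] all members of $\V$ are strictly increasing, and $\V$ contains every strictly increasing additive valuation.
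\end{itemize}
The additive, submodular, subadditive and monotone classes have type (Z). Their strictly increasing members form domains of type (P). As in the reduction of~\cite{PV}, reports are not normalized.

\paragraph{Mechanisms and incentives}
A mechanism $\Mech$ maps each profile in $\V^n$ to an allocation, in which agent $i$ receives $\Mech_i(\cdot)$. Mechanisms are deterministic unless we say otherwise.

\begin{definition}[\cite{TM}]
$\Mech$ is \emph{NOM} if, for every agent $i$ and all $v,b\in\V$,
\begin{align}
\min_{w}v(\Mech_i(v,w))&\ge\min_{w}v(\Mech_i(b,w)),\label{eq:worst}\\
\max_{w}v(\Mech_i(v,w))&\ge\max_{w}v(\Mech_i(b,w)),\label{eq:best}
\end{align}
where $w\in\V^{n-1}$ ranges over the reports of the others. For a randomized mechanism we use expected utilities, with infima and suprema over $w$.
\end{definition}

\paragraph{Notions of efficiency}
Fix a profile and let $u(A)=(v_i(A_i))_{i\in N}$. For $0<\alpha\le1$, an allocation $A$ is \emph{$\alpha$-PO} if no allocation $Y$ has $\alpha u(Y)\ge u(A)$ with some coordinate strict. It is \emph{$\alpha$-fPO} if no lottery over allocations does so in expectation. For additive valuations this is the usual notion defined through fractional allocations. We omit $\alpha$ when $\alpha=1$. Let $\SW(A)=\sum_i v_i(A_i)$ and $\NSW(A)=(\prod_i v_i(A_i))^{1/n}$, and let $\OPT$ be the maximum of $\NSW$. An allocation that maximizes $\SW$ is fPO.

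To keep Nash welfare meaningful when some utilities are zero, we follow~\cite{CKMPSW} and first count the agents with positive utility. For $x\in\mathbb{R}^n_{\ge0}$, let $z(x)$ be the number of positive entries and $\pi(x)$ their product. For $\rho\ge1$ write
\[
y\preceq_\rho x\quad\text{if}\quad z(y)<z(x),\quad\text{or}\quad z(y)=z(x)\text{ and }\pi(y)\le\rho\,\pi(x).
\]
This relation is preserved when $y$ is decreased or $x$ is increased coordinatewise. An allocation $A$ has \emph{Nash loss at most $\rho$} if $u(Y)\preceq_\rho u(A)$ for every allocation $Y$. This implies $\NSW(A)\ge\rho^{-1/n}\OPT$, and is equivalent to it when $\OPT>0$. An allocation with Nash loss $1$ always exists, and we call it \emph{Nash optimal}.

\paragraph{Notions of fairness}
An allocation $A$ is \emph{EF1 for agent $i$} if every nonempty $A_j$ contains a good $g$ with $v_i(A_i)\ge v_i(A_j-g)$. It is \emph{EF1} if this holds for every $i$. It is \emph{EFX} if the inequality holds for all $i,j$ and every $g\in A_j$.

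We use envy-cycle elimination~\cite{LMMS}, which repeatedly rotates bundles along envy cycles and gives an unallocated good to an unenvied agent. Started from any EF1 allocation, it reaches a complete EF1 allocation in polynomial time, and no agent's utility decreases.

\section{Fair and Efficient Mechanisms}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\V$ be an admissible domain of monotone valuations. Let $\Mech^*$ be any algorithm that returns a possibly partial EF1 allocation on every profile in $\V^n$. Then Mechanism~\ref{mech} is NOM on $\V$ and always returns a complete EF1 allocation. It makes at most one call to $\Mech^*$, and polynomially many further value queries and arithmetic operations. On every profile, its output $A$ and the output $A^*$ of $\Mech^*$ satisfy:
\begin{enumerate}[label=(\alph*),nosep]
\item If $A^*$ is $\alpha$-PO, then so is $A$. The same holds for $\alpha$-fPO.
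\item $\SW(A)\ge\SW(A^*)$.
\item Suppose that all valuations in $\V$ are subadditive and $m\ge n$. If $A^*$ has Nash loss at most $\rho$, then $A$ has Nash loss at most $\max\{\rho,n\}$. Also,
\[
\NSW(A)\ge\min\{\NSW(A^*),\ n^{-1/n}\,\OPT\}.
\]
\end{enumerate}
\end{theorem}

When $m<n$ we have $\OPT=0$, so the last inequality holds trivially.

\begin{corollary}\label{cor}
On every admissible domain of the indicated class, there is a NOM mechanism that returns complete EF1 allocations and has the following further property.
\begin{enumerate}[nosep]
\item Monotone valuations: it runs in polynomial time.
\item Additive valuations: its output is PO and has Nash welfare at least $n^{-1/n}\OPT$.
\item Subadditive valuations: its output has Nash welfare at least $\OPT/2$.
\item Submodular valuations: it runs in polynomial time, and its output has Nash welfare at least $\OPT/((4+\eps)e^{2/e})$, for any fixed $\eps>0$.
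\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $\Mech^*$ return the empty allocation. For (2), let it return a complete Nash optimal allocation, which is EF1 and PO~\cite{CKMPSW}. For (3), an EF1 allocation with Nash welfare at least $\OPT/2$ exists by~\cite{BS}. For (4), the algorithm of~\cite{GHLVV} finds an allocation with Nash welfare at least $\OPT/(4+\eps)$, and the algorithm of~\cite{BS} converts any allocation into an EF1 allocation while losing a factor of at most $e^{2/e}$. Both run in polynomial time with value queries.
\end{proof}

The constant $1/2$ in (3) is optimal even without incentives~\cite{BS}.

\subsection{The Reduction}

Polynomially many value queries cannot reveal a monotone valuation, so the mechanism needs a short proof that a candidate allocation is efficient. We bound the utilities in all competing allocations by $m$ vectors.

Let $A$ be a complete allocation and let $i$ be an agent, called the \emph{pivot}. For each $j\ne i$ with $A_j\ne\emptyset$, let $t_j$ be a good in $A_j$ that maximizes $v_j(g)$, with ties broken by index. Let $T$ be the set of these goods. For each $g\in M$ define $y^g\in\mathbb{R}^n_{\ge0}$ by
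\[
y^g_j=\begin{cases}v_j(M-g)& g\in A_j\\ v_j(M)& g\notin A_j\end{cases}\quad(j\ne i),
\qquad\qquad
y^g_i=\begin{cases}v_i(M)& g\in T\\ v_i(M\setminus T)& g\notin T\cup A_i\\ v_i(A_i-g)& g\in A_i.\end{cases}
\]
The \emph{Nash test is active} if $m\ge n$ and all valuations in $\V$ are subadditive. This depends only on the domain and not on the reports. We call $A$ \emph{certified} if there is a pivot for which every $g\in M$ satisfies
\begin{equation}\label{eq:cert}
\sum_{j\in N}y^g_j\le\SW(A)\qquad\text{and, if the Nash test is active,}\qquad y^g\preceq_n u(A).
\end{equation}

\begin{mechanism}\label{mech}
On reports $(v_1,\dots,v_n)$:
\begin{enumerate}[nosep]
\item Go through the agents $d$ in nonincreasing order of $v_d(M)$, with ties broken by index.
\begin{enumerate}[nosep]
\item Form $A^d$ by giving each good $g$ to an agent $j$ with the largest $v_j(g)$. Break ties in favor of $d$, and then by index.
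\item If $A^d$ is EF1 and certified, return it.
\end{enumerate}
\item If nothing was returned, call $\Mech^*$, complete its allocation by envy-cycle elimination, and return the result.
\end{enumerate}
\end{mechanism}

\paragraph{Establishing the main result}
The first two lemmas give fairness and efficiency. The next two are used for incentives.

\begin{lemma}\label{lem:cover}
Fix a complete allocation $A$ and a pivot $i$. Every allocation $Y\ne A$ satisfies $u(Y)\le y^g$ for some $g\in M$. If $A_j\not\subseteq Y_j$ for some $j\ne i$, then $g$ can be chosen outside $A_i$.
\end{lemma}

\begin{proof}
If $t_j\notin Y_j$ for some $j$, take $g=t_j$. Otherwise $Y_i\subseteq M\setminus T$, and if some $j\neq i$ has a good $g\in A_j\setminus Y_j$, we take that good. In the remaining case $A_j\subseteq Y_j$ for all $j\ne i$. Since $A$ is complete and $Y\ne A$, we have $Y_i\subsetneq A_i$, and we take $g\in A_i\setminus Y_i$. In each case monotonicity gives $u(Y)\le y^g$.
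\end{proof}

\begin{lemma}\label{lem:eff}
Mechanism~\ref{mech} returns a complete EF1 allocation that satisfies (a)--(c) of Theorem~\ref{thm:main}. An allocation returned in Step~1 maximizes $\SW$.
\end{lemma}

\begin{proof}
An allocation returned in Step~1 is complete and EF1. By Lemma~\ref{lem:cover} and~\eqref{eq:cert}, it maximizes $\SW$, and it has Nash loss at most $n$ if the Nash test is active. In particular it is fPO, and hence $\alpha$-PO and $\alpha$-fPO for every $\alpha\le1$. An allocation $A$ returned in Step~2 is complete and EF1, and $u(A)\ge u(A^*)$. Statements (a)--(c) follow in both cases.
\end{proof}

The next lemma shows that the other agents can steer Step~1 to a prescribed outcome.

\begin{lemma}\label{lem:realize}
Let agent $i$ report $b\in\V$, and let $A$ be a complete allocation that is EF1 for her under $b$. Choose any good $t_j$ from each nonempty $A_j$ with $j\ne i$, and let $T$ be the set of chosen goods. Assume that:
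\begin{enumerate}[label=(\roman*),nosep]
\item if $\V$ has type (P), then either $A_j\neq\emptyset$ for all $j\ne i$, or $m<n$ and no bundle has more than one good;
\item if the Nash test is active, then $b(A_i)>0$ and $b(M\setminus T)\le n\,b(A_i)$.
\end{enumerate}
Then the other agents have reports in $\V$ for which the output $Y$ of Mechanism~\ref{mech} satisfies $Y_i\subseteq A_i$ and $b(Y_i)=b(A_i)$.
\end{lemma}

\begin{proof}
Let $\beta=b(M)$ and take any $K>\beta+1$. Let $C=1+m\beta/b(A_i)$ if the Nash test is active, and $C=2$ otherwise. Agent $j\ne i$ reports the additive valuation
\[
w_j(g)=\begin{cases}CK& g=t_j\\ K& g\in A_j-t_j\\ \eps_j& g\notin A_j.\end{cases}
\]
In type (Z) we set $\eps_j=0$. In type (P) the $\eps_j$ are positive, and $\eps=\max_j\eps_j$ is below a threshold that does not depend on $K$. In both types we may assume $nm\eps\le1$ and $\eps\le b(g)$ for every $g$.

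Under these reports $A^i=A$. With pivot $i$, the goods $t_j$ are exactly those used in the definition of $y^g$. We check that $A$ passes all the tests.

\emph{EF1.} It holds for $i$ by assumption. In type (Z), each $j\ne i$ has value zero for all other bundles. In type (P), an agent $j\neq i$ with $A_j\ne\emptyset$ has $w_j(A_j)\ge K>m\eps$, so she envies nobody. If some $j\ne i$ has $A_j=\emptyset$, then by (i) all bundles have at most one good.

\emph{Sums.} For $j\ne i$ we have $w_j(M)\le w_j(A_j)+m\eps$. Therefore
\begin{align}
\sum_j y^g_j&\le\SW(A)+\beta+nm\eps-K<\SW(A)&&\text{for }g\notin A_i,\label{eq:out}\\
\sum_j y^g_j&\le\SW(A)+nm\eps-\bigl(b(A_i)-b(A_i-g)\bigr)&&\text{for }g\in A_i.\label{eq:in}
\end{align}
In type (Z) the right side of~\eqref{eq:in} is at most $\SW(A)$. In type (P) it is strictly less than $\SW(A)$ for small $\eps$.

\emph{Products.} Suppose that the Nash test is active. The support of $u(A)$ is $S=\{i\}\cup\{j:A_j\ne\emptyset\}$. Every $y^g$ vanishes outside $S$: in type (Z) the agents outside $S$ report the zero valuation, and in type (P) we have $S=N$ by (i). So it suffices to show that
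\[
R_g:=\prod_{j\in S}\frac{y^g_j}{u_j(A)}\le n .
\]
Let $\gamma=(1+m\eps)^n$, which bounds $\prod_{j\in S-i}w_j(M)/w_j(A_j)$ from above. There are three cases.
\begin{itemize}[nosep]
\item If $g=t_j$, then $y^g_j\le mK$ and $w_j(A_j)\ge CK$. So $R_g\le\gamma\cdot\frac{m}{C}\cdot\frac{\beta}{b(A_i)}\le\gamma$.
\item If $g\in A_j-t_j$ with $j\neq i$, then $y^g_j=w_j(M)-K$ and $w_j(M)\le(C+m)K$. By (ii), $R_g\le\gamma\,n\bigl(1-\frac1{C+m}\bigr)$.
\item If $g\in A_i$, then $R_g\le\gamma$.
\end{itemize}
As $\eps\to0$ we have $\gamma\to1$, so all three bounds are at most $n$ for small $\eps$.

Thus $A^i$ is EF1 and certified, and the mechanism stops in Step~1, possibly at an earlier candidate. By Lemma~\ref{lem:eff}, its output $Y$ has $\SW(Y)=\SW(A)$. Lemma~\ref{lem:cover} and~\eqref{eq:out} then give $A_j\subseteq Y_j$ for all $j\ne i$, and so $Y_i\subseteq A_i$. In type (Z), $w_j(Y_j)=w_j(A_j)$ for all $j\neq i$, so $b(Y_i)=b(A_i)$. In type (P), all the sums are strictly less than $\SW(A)$, so $Y=A$.
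\end{proof}

\begin{lemma}\label{lem:exchange}
Let $v$ and $b$ be monotone valuations, and let $A$ be a complete allocation that is EF1 for agent $i$ under $v$. There are a complete allocation $A'$ and a set $T$ of $\min\{m,n-1\}$ goods such that:
\begin{enumerate}[nosep]
\item $v(A'_i)\le v(A_i)$;
\item $A'_i$ contains no good of $T$, and every other bundle contains at most one;
\item $b(A'_j\setminus T)\le b(A'_i)$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
From each nonempty $A_j$ with $j\ne i$, take a good whose removal leaves a bundle of $v$-value at most $v(A_i)$. Extend these goods arbitrarily to a set $T$ of size $\min\{m,n-1\}$. The $n$ bundles $B_j=A_j\setminus T$ all satisfy $v(B_j)\le v(A_i)$. Give agent $i$ one that maximizes $b$. Give the other $n-1$ bundles to the other agents, and distribute $T$ among those agents, at most one good each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
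Step~1 examines $n$ candidates, $n$ pivots for each candidate, and $m$ vectors for each pivot. This gives the complexity bound. By Lemma~\ref{lem:eff}, it remains to prove NOM. Fix an agent $i$ with true valuation $v$.

\emph{Worst case.} Let $A$ be any output that can occur when she reports $v$, and let $b\in\V$. We find reports of the others under which $b$ earns her at most $v(A_i)$. This proves~\eqref{eq:worst}.

Take $A'$ and $T$ from Lemma~\ref{lem:exchange}. If $m\ge n-1$, every $A'_j$ with $j\ne i$ contains exactly one good $t_j$ of $T$. If $m<n-1$, then $T=M$, so $A'_i$ is empty and every nonempty bundle is a single good $t_j$. Hence $A'$ is EF1 for $i$ under $b$, and condition (i) of Lemma~\ref{lem:realize} holds. If the Nash test is active, subadditivity gives
\[
b(M\setminus T)\le\sum_{j\in N}b(A'_j\setminus T)\le n\,b(A'_i).
\]
So Lemma~\ref{lem:realize} applies, unless the test is active and $b(A'_i)=0$. When it applies, it gives an output $Y$ with $v(Y_i)\le v(A'_i)\le v(A_i)$.

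In the exceptional case $b(M\setminus T)=0$. Since $m\ge n$, the set $M\setminus T$ is nonempty, so $\V$ has type (Z). Let each $j\ne i$ report the additive valuation with value $K>b(M)$ on $t_j$ and zero elsewhere. The first agent $d$ in Step~1 is then different from $i$. The allocation $A^d$ gives $t_j$ to $j$ for each $j\neq i$, gives $M\setminus T$ to $d$, and gives nothing to $i$. It is EF1 because $b(M\setminus T)=0$.

Take $i$ as the pivot. For $g\notin T$ we have $y^g=u(A^d)$. For $g\in T$, the vector $y^g$ is a permutation of $u(A^d)$ with one entry $K$ replaced by the smaller number $b(M)$. So $A^d$ is certified and returned, and agent $i$ has utility $0$.

\emph{Best case.} In type (Z), no outcome is worth more than $v(M)$. If $v(M)=0$ there is nothing to prove. Otherwise, Lemma~\ref{lem:realize} with $b=v$ and $A_i=M$ shows that the truthful report can earn $v(M)$.

In type (P), if an agent holds at least two goods in an EF1 allocation, then every other agent holds at least one. So no report earns more than $r=\max\{1,m-n+1\}$ goods. Let $A_i$ maximize $v$ among bundles of size $r$, and give the remaining goods to distinct other agents. This allocation is EF1 for $i$, it satisfies (i), and it satisfies (ii) because $M\setminus T=A_i$. By Lemma~\ref{lem:realize}, the truthful report can earn $v(A_i)$. This proves~\eqref{eq:best}.
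\end{proof}

\paragraph{The role of scale}
Mechanism~\ref{mech} compares the reports of different agents. When zeros are allowed, some dependence on scale is needed for (c). Indeed, for two agents with normalized additive valuations, every mechanism that maximizes the number of agents with positive utility is obviously manipulable~\cite{PV}.

For a domain of type (P) that is closed under scaling, and for $m\ge n$, the dependence can be removed. First divide each report $v$ by $\kappa(v)=\sqrt{v(M)\min_g v(g)}$. Parts (a) and (c) are unaffected by rescaling. In Lemma~\ref{lem:realize}, take $K$ large and choose $\eps_j\le1/K$ so that $\eps_jw_j(M)=1$. Then $\kappa(w_j)=1$, so the proof of NOM goes through for the resulting scale-invariant mechanism.

\section{Nash Social Welfare}\label{sec:nash}

In this section $\V$ is either the set of all additive valuations or the set of all strictly increasing additive valuations. Both lower bounds rest on one observation. If a mechanism has small Nash loss, an agent can protect herself by exaggerating the value of a few goods. Inequality~\eqref{eq:worst} then forces the mechanism to give the same protection to a truthful agent.

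\begin{lemma}\label{lem:protect}
Let $m\ge n$, $1\le k\le n$, $\rho\ge1$ and $\eta>0$. Let $H$ be a set of $n-k$ goods and let $q=m-|H|$. Suppose that agent $i$ reports the additive valuation with value $\Lambda$ on each good of $H$ and $1$ on every other good, where $\Lambda$ is sufficiently large. Then, for all additive reports of the others, every allocation with Nash loss at most $\rho$ gives her either a good of $H$ or at least
\[
\frac{q}{(4k-3+\eta)\,\rho}
\]
goods.
\end{lemma}

\begin{proof}
Choose $\Lambda$ so that $\theta=\rho m/\Lambda$ satisfies $\theta<1/2$ and $(1-\theta)^n\ge1/(1+\eta)$. Let $A$ have Nash loss at most $\rho$, and let $P$ be the support of $u(A)$. No allocation has a larger support, so every allocation $Y$ satisfies
\begin{equation}\label{eq:ratio}
\prod_{j\in P}\frac{u_j(Y)}{u_j(A)}\le\rho .
\end{equation}
We have $i\in P$. Otherwise $A_i=\emptyset$, and since $m\ge n$, some good is unallocated or some agent holds two goods. Giving $i$ the unallocated good, or the one of the two that its holder values less, would enlarge the support.

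Suppose that $A_i\cap H=\emptyset$, and let $a=|A_i|\ge1$. Moving a good $h\in H$ to agent $i$ multiplies her utility by more than $\Lambda/m=\rho/\theta$. By~\eqref{eq:ratio}, $h$ is held by an agent in $P$ and accounts for at least a $1-\theta$ fraction of that agent's utility. Since $\theta<1/2$, the goods of $H$ have $n-k$ distinct holders. Let $J$ be the set of the remaining $k-1$ agents other than $i$. Put $q_j=|A_j|$ for $j\in J$, and $q_0=q-\sum_{j\in J}q_j$.

First give agent $i$ all $q_0$ goods that are outside $H$ and not held by $J$. Each holder of a good of $H$ keeps at least a $1-\theta$ fraction of her utility. So~\eqref{eq:ratio} gives $(q_0/a)(1-\theta)^n\le\rho$, and hence $q_0\le(1+\eta)\rho a$.

Next, starting again from $A$, fix $j\in J$ and move the $\lfloor q_j/2\rfloor$ goods of $A_j$ that $j$ values least to agent $i$. Agent $j$ keeps at least half of her utility, and agent $i$ now has at least $q_j/2$ goods. So~\eqref{eq:ratio} gives $q_j\le4\rho a$. Summing these bounds gives $q\le(4k-3+\eta)\rho a$.
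\end{proof}

\subsection{The Reduction Is Optimal}

\begin{theorem}\label{thm:exact}
Let $n\ge2$, $m=2n-1$ and $1\le\rho<n$. Suppose that a mechanism always returns an EF1 allocation with Nash loss at most $\rho$, and returns an fPO allocation whenever all Nash optimal allocations are fPO. Then it is obviously manipulable.
\end{theorem}

Taking Nash welfare maximization as the black box, this shows that no reduction satisfying Theorem~\ref{thm:main}(a) can replace $n$ in part (c) by a smaller number.

\begin{proof}
The goods are $f$, a set $H$ of $n-1$ goods, and $s_2,\dots,s_n$. Call the $n$ goods of $H+f$ \emph{large}. For small $\delta>0$, consider the following profile.
\begin{center}
\begin{tabular}{l|cccc}
 & $f$ & each good of $H$ & $s_j$ & $s_\ell$, $\ell\ne j$\\ \hline
agent $1$ & $6$ & $6+\delta$ & $4$ & $4$\\
agent $j\ge2$ & $6$ & $6+2\delta$ & $5$ & $\delta$
\end{tabular}
\end{center}

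\emph{All Nash optimal allocations are fPO.} First let $\delta=0$. The utilities sum to at most $W=6+11(n-1)$. Some agent holds at most one good, and so has utility $x\le6$. By the AM--GM inequality, the product of the utilities is at most
\[
x\Bigl(\frac{W-x}{n-1}\Bigr)^{n-1}\le6\cdot11^{n-1},
\]
since the left side is strictly increasing on $[0,W/n]$ and $W/n>6$. Equality requires the sum to be $W$, one utility to be $6$, and the others to be $11$. This happens exactly when each $s_j$ goes to agent $j$ and each agent holds one large good.

By continuity, for small $\delta>0$ every Nash optimal allocation has this form. The product is $6(11+2\delta)^{n-1}$ if agent $1$ holds $f$. Otherwise it is $11(6+\delta)(11+2\delta)^{n-2}$, which is smaller. So agent $1$ holds $f$. Every good then goes to an agent who values it most, and the allocation is fPO.

\emph{Every EF1 and fPO allocation gives agent $1$ at most $6$.} Such an allocation is complete. Each $j\ge2$ holds a large good. Otherwise her utility would be below $6$ while some other agent held two large goods, contradicting EF1. Hence agent $1$ holds at most one large good.

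An allocation is not fPO if agent $1$ holds a good $g$ and some agent $j$ holds a good $g'$ with
\[
v_1(g')/v_1(g)>v_j(g')/v_j(g),
\]
because both gain from exchanging suitable fractions. If agent $1$ holds $s_j$, this inequality holds for $g=s_j$ and a large good $g'$ of agent $j$, as $6/4>(6+2\delta)/5$. If she holds some $g\in H$, then another agent holds $g'=f$, and the inequality holds again. So her bundle is contained in $\{f\}$.

\emph{The manipulation.} By the two claims, agent $1$ earns at most $6$ in the worst case when she is truthful. Apply Lemma~\ref{lem:protect} with $k=1$, $q=n$, and $\eta$ such that $(1+\eta)\rho<n$. It gives a report that always earns her a good of $H$ or at least two goods. Either outcome has true value greater than $6$, which violates~\eqref{eq:worst}.
\end{proof}

\subsection{A Bound for All Mechanisms}

Without fairness or fractional efficiency, a single agent can be protected cheaply. We therefore make about $\ln n$ agents need protection at once, so that the costs multiply.

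\begin{theorem}\label{thm:lower}
Let $n\ge2$, $k=\lceil\ln n\rceil$ and $m=2(n-k)$. Suppose that a deterministic or randomized mechanism is NOM, and that every allocation it returns has Nash loss at most $\rho$. Then
\[
\rho>\frac{n-k}{512\,k}.
\]
\end{theorem}

\begin{proof}
Let $q=n-k$ and suppose that $\rho\le q/(512k)$. Since $\rho\ge1$, we have $q\ge512k$, and in particular $m\ge n$. The goods are $H=\{h_1,\dots,h_q\}$ and $Q=\{s_1,\dots,s_q\}$. Each \emph{ordinary} agent $j\in\{1,\dots,q\}$ values $h_j$ at $31$, $s_j$ at $1$, and every other good at a small $\eps>0$. Each of the $k$ remaining \emph{special} agents values every good of $H$ at $128$ and every good of $Q$ at $1$.

By Lemma~\ref{lem:protect} with $\eta=3$, a special agent has a report that always earns her a good of $H$ or at least $q/(4k\rho)\ge128$ goods. Either outcome has true value at least $128$. By~\eqref{eq:worst}, each special agent has expected utility at least $128$ on the profile above. So the mechanism can return an allocation in which the utilities of the special agents sum to at least $128k$. We show that every such allocation has Nash loss greater than $e^k\ge n>\rho$, a contradiction. There are finitely many allocations, so by continuity it suffices to compare products of utilities at $\eps=0$.

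An ordinary agent has utility at most $32$. This bound is multiplied by at most $1/32$ if $h_j$ goes to a special agent, and by at most $31/32\le e^{-1/32}$ if $s_j$ does. Let special agent $\ell$ hold $a_\ell$ goods of $H$ and $x_\ell$ goods of $Q$. Then the product of all utilities is at most
\[
32^q\prod_{\ell=1}^kF(a_\ell,x_\ell),\qquad\text{where }F(a,x)=(128a+x)\,32^{-a}e^{-x/32}.
\]
We claim that
\[
F(a,x)\,e^{(128a+x)/64}=(128a+x)\,e^{-x/64}\,(e^2/32)^a\le4e^2 .
\]
For $a=0$, the middle expression is $xe^{-x/64}\le64/e<4e^2$. For $a\ge1$, we have $128a+x\le128a\,e^{x/64}$, so it is at most $128a(e^2/32)^a\le4e^2$, using $e^2/32<1/2$. Since $\sum_\ell(128a_\ell+x_\ell)\ge128k$, the product of all utilities is at most $32^q4^k$.

For comparison, give each special agent $32$ goods of $Q$, and give every other good $h_j$ or $s_j$ to agent $j$. The product of utilities is then
\[
32^q\bigl(32\cdot(31/32)^{32}\bigr)^k=32^q\bigl(31\cdot(31/32)^{31}\bigr)^k\ge32^q(31/e)^k>32^q(4e)^k .
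\]
The ratio of the two products exceeds $e^k$, as required.
\end{proof}

For strictly increasing additive valuations and $m\ge n$ we always have $\OPT>0$. So Corollary~\ref{cor} and Theorem~\ref{thm:lower} determine the best ratio up to lower-order terms.

\begin{corollary}
Let $\alpha_n$ be the supremum of the ratios $\alpha$ such that, for every $m$, some NOM mechanism for $n$ agents with strictly increasing additive valuations guarantees Nash welfare $\alpha\cdot\OPT$. Then
\[
\alpha_n=1-(1+o(1))\frac{\ln n}{n}.
\]
The same formula holds if the mechanism must also be EF1 and PO.
\end{corollary}

\section{Chores, Mixed Manna and EFX}\label{sec:beyond}

In this section all allocations, including those in the definitions of PO and fPO, are complete. Items may have negative value. For chores we write costs $c_i=-v_i$. An allocation is EF1 if, for all $i,j$, there is a set $X$ of at most one item with $v_i(A_i\setminus X)\ge v_i(A_j\setminus X)$~\cite{ACIW}.

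\begin{theorem}\label{thm:chores}
Consider chores with nonnegative additive costs, and let $\Mech^*$ be any EF1 algorithm. There is an EF1 and NOM mechanism whose output on each profile either minimizes the total cost or equals the output of $\Mech^*$. It makes at most one call to $\Mech^*$ and otherwise runs in polynomial time.
\end{theorem}

\begin{proof}
Give each chore to an agent who reports the lowest cost for it, with ties broken by index. Return this allocation if it is EF1, and call $\Mech^*$ otherwise. Only NOM needs proof. Let agent $i$ have true cost $c$.

If she is truthful and the others report zero costs, the first allocation costs everybody zero and is returned. This proves~\eqref{eq:best}.

For~\eqref{eq:worst}, let $A$ be an outcome of truthful reporting and let $b$ be any reported cost. If $A_i=\emptyset$, no outcome costs her less. Otherwise let $g$ be her costliest chore in $A_i$. By EF1, each of the $n$ bundles $A_j-g$ has $c$-cost at least $c(A_i)-c(g)$. Let $B$ be one that minimizes $b$. Define $A'$ by giving $B+g$ to agent $i$ and the other $n-1$ bundles to the other agents.

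Let each $j\ne i$ report cost $0$ for the chores in $A'_j$, and a cost greater than $b(M)$ for every other chore. The lowest-cost allocation $Y$ agrees with $A'$, except that some chores of $b$-cost zero may move to agent $i$. Every $j\ne i$ has cost zero in $Y$, and $b(Y_i-g)=b(B)\le b(Y_j)$. So $Y$ is EF1 and is returned. Finally, $c(Y_i)\ge c(B)+c(g)\ge c(A_i)$.
\end{proof}

Mahara~\cite{Mahara} proves that EF1 and fPO allocations of additive chores always exist, and that EF1 and PO allocations can be found in polynomial time for fixed $n$. This gives the following.

\begin{corollary}
For additive chores there is an EF1, fPO and NOM mechanism. For fixed $n$ there is a polynomial-time EF1, PO and NOM mechanism.
\end{corollary}

The guarantee of Theorem~\ref{thm:main}(a) fails in three neighboring settings. Fair allocations always exist in each of them~\cite{BSV,ACIW,PR}, so there is a black box that is always fair, and is efficient whenever that is possible.

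\begin{theorem}\label{thm:limits}
In each setting below, suppose that a mechanism always returns a fair allocation, and returns an efficient one whenever a fair and efficient allocation exists. Then it is obviously manipulable.
\begin{enumerate}[label=(\alph*),nosep]
\item Two agents and three chores with monotone submodular costs, for EF1 and PO.
\item Three agents and four items with additive values of either sign, for EF1 and fPO.
\item Two agents and four goods with additive values, for EFX and fPO.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app}.

\appendix
\section{Missing proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
In each part we give a profile with a unique fair and efficient allocation. We then give a misreport with which fairness alone guarantees agent $1$ a strictly better bundle. This violates~\eqref{eq:worst}.

\medskip\noindent\emph{(a) Submodular chores.} The chores are $x,y,z$, with the following monotone submodular costs.
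\begin{center}
\begin{tabular}{c|ccccc}
 & $x$ or $y$ & $z$ & $xy$ & $xz$ or $yz$ & $xyz$\\ \hline
$c_1$ & 6 & 6 & 10 & 9 & 11\\
$c_2$ & 2 & 1 & 2 & 3 & 3
\end{tabular}
\end{center}
Giving all chores to one agent is not EF1. The allocation $(z,xy)$ has costs $(6,2)$ and is not EF1 for agent $2$. It Pareto dominates $(x,yz)$ and $(y,xz)$, which have costs $(6,3)$. It also dominates $(xz,y)$ and $(yz,x)$, which have costs $(9,2)$. The remaining allocation $(xy,z)$ has costs $(10,1)$, and it is EF1 and PO.

Suppose that agent $1$ reports the additive costs $2,2,1$ for $x,y,z$. Then no EF1 allocation gives her $xy$ or $xyz$, so her true cost is at most $9<10$.

\medskip\noindent\emph{(b) Mixed manna.} There is one good $g$ and three chores $c,d,d'$, with the following values.
\begin{center}
\begin{tabular}{c|cccc}
 & $g$ & $c$ & $d$ & $d'$\\ \hline
$v_1$ & $10$ & $-3$ & $-2$ & $-2$\\
$v_2$ & $10$ & $-5$ & $-2$ & $-2$\\
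$v_3$ & $10$ & $-5$ & $-1$ & $-1$
\end{tabular}
\end{center}
Let $h$ be the holder of $g$. Under each of these valuations, every bundle containing $g$ has positive value. So EF1 requires
\begin{equation}\label{eq:mixed}
v_j(A_j)\ge v_j(A_h-g)\qquad\text{for all }j\ne h.
\end{equation}
In particular, $h$ holds a chore.

An fPO allocation gives each item $o$ to an agent maximizing $\lambda_jv_j(o)$, for some positive weights $\lambda$. Then $\lambda_h$ is a largest weight, so $h$ can hold only chores that no other agent finds cheaper. This excludes $h=2$.

If $h=1$, then $A_1=\{g,c\}$. Hence $5\lambda_2\ge3\lambda_1\ge3\lambda_3$, and so $2\lambda_2>\lambda_3$. Both $d$ and $d'$ then go to agent $3$, while agent $2$ gets nothing. This is not EF1.

If $h=3$, then agent $3$ does not hold $c$. By~\eqref{eq:mixed}, $c$ goes to agent $1$ and both $d$ and $d'$ go to agent $3$. The allocation $(\{c\},\emptyset,\{g,d,d'\})$ is EF1 and maximizes $\SW$. It gives agent $1$ value $-3$.

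Now let agent $1$ report $v_2$, and let the others report anything. If she receives $g$, her true value is at least $3$. Otherwise~\eqref{eq:mixed} applies to her report, so she cannot hold $c$. If she held both $d$ and $d'$, then~\eqref{eq:mixed} would force $h$ to hold $c$. The third agent would get nothing, and the allocation would not be EF1 for agent $1$. So her true value is at least $-2>-3$.

\medskip\noindent\emph{(c) EFX.} There are two large goods and a set $S$ of two small goods. Both agents value each small good at $1$. Each large good is worth $2$ to agent $1$ and $3$ to agent $2$.

In an fPO allocation, agent $1$ cannot hold a large good while agent $2$ holds a small one. So $A_1\subseteq S$ or $A_1\supseteq S$. If $A_1\subsetneq S$, then EFX fails for agent $1$. If $A_1\supsetneq S$, then agent $2$ has value at most $3$, and she values $A_1$ minus a small good at $4$ or more, so EFX fails for her. The allocation with $A_1=S$ is EFX and maximizes $\SW$. It gives agent $1$ value $2$.

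Let agent $1$ report the valuation of agent $2$. A bundle with no large good is not EFX for this report, since $2<3$. A single large good is not EFX either, since $3<4$. So she receives a large good and at least one more good, and her true value is at least $3>2$.
\end{proof}

\end{document}
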